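\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=1in]{geometry}
\newcommand{\K}{\mathrm{K}_{\rho,\gamma}^{\alpha,\beta}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent\textit{Proof}\ }
\newcommand{\epf}{ $\Box$\par\medskip}

\begin{document}

\title{\bf Optimal commutator and spectral sum uncertainty relations for
$(\alpha,\beta,\gamma)$ weighted Wigner-Yanase-Dyson skew information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\\
We determine the best possible lower bound for the sum of the
$(\alpha,\beta,\gamma)$ weighted Wigner-Yanase-Dyson
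($(\alpha,\beta,\gamma)$ WWYD) skew informations of $N$ observables in terms
of the traces of their commutators against functions of the state. A closed
form of the bound adds a commutator term to known sum uncertainty relations,
and is an equality for the Pauli operators in every qubit state. We then
derive bounds that depend on the state only through its spectrum. For the
three components of an arbitrary spin they give the exact minimum at every
fixed spectrum, together with all minimizing states, when $\alpha+\beta=1$ or
$\max\{\alpha,\beta\}\le1-\alpha-\beta$, and also for every metric-adjusted
skew information. For the other parameters they give the minimum within a
factor of two. Lastly, we obtain a sharp commutator relation for $N$ quantum
channels which does not depend on the Kraus representations.

\head{1. Introduction}
The uncertainty principle says that noncommutativity forces fluctuations. For
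a pure state $|\psi\rangle$ and observables $A$ and $B$, this is expressed by
Robertson's inequality \cite{Rob},
\begin{equation}\label{rob}
\Delta A\,\Delta B\ge\tfrac12|\langle\psi|[A,B]|\psi\rangle| .
\end{equation}
In a mixed state, part of the variance comes from classical mixing. The
quantum part can be measured by the Wigner-Yanase (WY) skew information
$\mathrm I_\rho(A)=\frac12\|[\sqrt\rho,A]\|^2$ \cite{WY} or by its
generalizations, such as the metric-adjusted skew information \cite{Han} and
the $(\alpha,\beta,\gamma)$ WWYD skew information of Xu, Wu and Fei
\cite{XWF}.

Sum uncertainty relations for skew information were obtained for observables
in \cite{CFL,ZGY,ZF,Cai} and for channels in \cite{FSL,ZGY}. Xu, Wu and Fei
\cite{XWF} extended them to the $(\alpha,\beta,\gamma)$ family, and
refinements followed in \cite{XWF2,LGY,XWF3,HHYJ}. These relations come from
inequalities that hold for arbitrary vectors in a Hilbert space. Their right
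hand sides typically consist of skew informations of sums and differences of
the observables, and the commutators between the observables play no role.
Moreover, when the pairwise sums and the pairwise differences are both used,
the parallelogram law already gives the left hand side exactly. It is
therefore natural to look for bounds in terms of other data, namely the
commutators or the spectrum of the state.

Concerning commutators, the direct analogue of (\ref{rob}) for the WY skew
information \cite{LZ} is false \cite{YFK}. Luo \cite{Luo} obtained a valid
relation for a larger quantity, which also involves the variance. The recent
commutator relations of Zhou, Hu and Jing for $N$ channels \cite{ZHJ} concern
a quantity of the same kind. Sahil \cite{Sah} gave identities for skew
information that contain the commutator, but the skew informations occur on
both sides. For the variance, Kimura, Mayumi and Yamashita \cite{KMY} found
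the optimal spectrum-dependent constant in Robertson's inequality.

Concerning the spectrum, Sahil \cite{Sah} adapted the eigenvalue method of
Giorda, Maccone and Riccardi \cite{GMR} to skew information. Spin relations
that combine variances with the quantum Fisher information were given by
Chiew and Gessner \cite{CG}. Optimization at fixed spectrum has been solved
for some other functionals. De Palma, Trevisan and Giovannetti \cite{DTG}
showed that decreasingly rearranged states optimize the output of one-mode
gauge-covariant Gaussian channels, and Abreu \cite{Abr} showed that they
maximize the concentration of the Husimi function of a spin. We prove the
corresponding statement for the total skew information of a spin.

The paper is organized as follows. Section 2 recalls the definitions and
reduces the problem to the spectral projections of the state. In Section 3 we
prove the optimal commutator relation for $N$ observables (Theorems 1 and 2),
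a spectral relation for $N$ observables (Theorem 3), and the sharp results
for spins (Theorems 4 and 5). Section 4 treats quantum channels, and Section
5 concludes.

\head{2. $(\alpha,\beta,\gamma)$ WWYD skew information and the spectral
projections of a state}
Let $\mathcal H$ be a Hilbert space of dimension $d<\infty$. We write
$\|\cdot\|$ for the Hilbert-Schmidt norm and $\|\cdot\|_1$ for the trace
norm. The positive and negative parts of a Hermitian matrix $C$ are
$C_\pm\ge0$, so that $C=C_+-C_-$. Throughout, $\alpha,\beta\ge0$,
$\alpha+\beta\le1$, $0\le\gamma\le1$, and
\[
s=1-\alpha-\beta,\qquad f(x)=(1-\gamma)x^\alpha+\gamma x^\beta,\qquad 0^0=1 .
\]
The $(\alpha,\beta,\gamma)$ modified WWYD (MWWYD) skew information of an
operator $E$ in a state $\rho$ is \cite{XWF}
\begin{equation}\label{def}
\K(E)=\tfrac12\big\|[f(\rho),E]\rho^{s/2}\big\|^2 .
\end{equation}
For Hermitian $E$ this is the $(\alpha,\beta,\gamma)$ WWYD skew information,
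and $\alpha=\beta=\frac12$ gives the WY skew information. For a channel
$\Phi$ with Kraus operators $E_a$, one sets $\K(\Phi)=\sum_a\K(E_a)$. If $f$
is constant, all these quantities vanish. We exclude this case, so $f$ is
strictly increasing.

Write $\rho=\sum_{m=1}^r\lambda_mQ_m$, where
$\lambda_1>\dots>\lambda_r\ge0$ are the distinct eigenvalues and $Q_m$ are
the eigenprojections. Put
\[
d_m=\rank Q_m,\qquad P_k=Q_1+\dots+Q_k,\qquad \nu_k=\rank P_k,\qquad
\delta_k=f(\lambda_k)-f(\lambda_{k+1}).
\]
The blocks $Q_nEQ_m$ are mutually orthogonal, so
\begin{equation}\label{blockE}
\K(E)=\frac12\sum_{m,n}\big(f(\lambda_m)-f(\lambda_n)\big)^2\lambda_m^s\,
\|Q_nEQ_m\|^2 .
\end{equation}
For an observable $A$ this becomes
\begin{equation}\label{blockA}
\K(A)=\sum_{m<n}c_{mn}\|Q_nAQ_m\|^2,\qquad c_{mn}=c(\lambda_m,\lambda_n)>0,
\end{equation}
where $c(x,y)=\frac12(f(x)-f(y))^2(x^s+y^s)$.

The metric-adjusted skew information \cite{Han} also has the form
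(\ref{blockA}), with
\begin{equation}\label{mas}
c(x,y)=\frac{h(0)(x-y)^2}{x\,h(y/x)},\qquad x>y\ge0 .
\end{equation}
Here $h$ is operator monotone, $h(t)=th(1/t)$, $h(1)=1$ and $h(0)>0$. The
choice $h(t)=(1+t)/2$ gives one quarter of the quantum Fisher information
$\mathrm F_\rho(A)$.

We say that \emph{condition} (S) holds if
\[
c_{ln}\ge c_{lm}+c_{mn}\quad\text{whenever } l<m<n .
\]
This condition involves only the parameters and the spectrum of $\rho$. For
$1\le k<r$ define
\begin{equation}\label{kappa}
\kappa_k=\begin{cases}
c_{k,k+1}&\text{if (S) holds},\\[2pt]
\frac12\delta_k^2(\lambda_k^s+\lambda_r^s)&\text{otherwise}.
\end{cases}
\end{equation}

\stmt{Lemma 1} (i) Condition (S) holds in each of the following cases:
(a) $\alpha+\beta=1$; (b) $\max\{\alpha,\beta\}\le s$;
(c) $\lambda_1\le14\lambda_r$; (d) $r\le2$; (e) $c$ is given by (\ref{mas}).

\noindent(ii) Whether or not (S) holds, we have
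$\kappa_k\ge\frac12c_{k,k+1}$ and
\begin{equation}\label{chain}
c_{mn}\ge\sum_{k=m}^{n-1}\kappa_k\qquad(m<n).
\end{equation}

\pf (i) Case (d) is vacuous. Let $x>y>z$ be eigenvalues of $\rho$. Put
$u=f(x)-f(y)$, $v=f(y)-f(z)$, $X=x^s$, $Y=y^s$ and $Z=z^s$. Expanding gives
\[
2\big[c(x,z)-c(x,y)-c(y,z)\big]=2uv(X+Z)+v^2(X-Y)-u^2(Y-Z).
\]
For $s=0$ this equals $4uv\ge0$, which proves (a). For $s>0$ it suffices to
show that
\begin{equation}\label{suff}
u(Y-Z)\le2v(X+Z).
\end{equation}
This inequality is linear in $f$ and trivial for constants. So we may assume
that $f(t)=t^q$, with $q\in\{\alpha,\beta\}$ and $q>0$.

If $q\le s$, the concavity of $t^{q/s}$ gives $u/(X-Y)\le v/(Y-Z)$, and
(\ref{suff}) follows. This proves (b).

For (c) it remains to treat $q>s$. Then $s<\frac12$, since $q+s\le1$. The
convexity of $t^{q/s}$ gives $v/(Y-Z)\ge(q/s)z^{q-s}$, and $u\le x^q-z^q$.
Hence, with $R=x/z\in(1,14]$, it is enough that
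\[
\frac{R^q-1}{q}\le\frac{2(R^s+1)}{s}.
\]
The left side is at most $R-1$. The right side is at least
$4/s+2\ln R\ge8+2\ln R$. The convex function $R-9-2\ln R$ is negative at
$R=1$ and at $R=14$, which proves (c).

In case (e), $c(x,y)/(x-y)=h(0)(1-t)/h(t)$ is a decreasing function of
$t=y/x$. Since $z/x\le y/x$ and $z/x\le z/y$,
\[
c(x,z)=(x-y)\frac{c(x,z)}{x-z}+(y-z)\frac{c(x,z)}{x-z}\ge c(x,y)+c(y,z).
\]

(ii) Under (S), (\ref{chain}) follows by induction on $n-m$. Otherwise,
\[
c_{mn}=\frac12\Big(\sum_{k=m}^{n-1}\delta_k\Big)^2(\lambda_m^s+\lambda_n^s)
\ge\frac12\sum_{k=m}^{n-1}\delta_k^2(\lambda_k^s+\lambda_r^s),
\]
and $\kappa_k\ge\frac12\delta_k^2\lambda_k^s\ge\frac12c_{k,k+1}$.\epf

For observables $A_1,\dots,A_N$ and an orthogonal projection $P$, let
\[
V(P)=\sum_{a=1}^N\|(\one-P)A_aP\|^2 .
\]
Since $V(P_k)=\sum_{m\le k<n}\sum_a\|Q_nA_aQ_m\|^2$, Eqs.~(\ref{blockA}) and
(\ref{chain}) give
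\begin{equation}\label{coarea}
\sum_{a=1}^N\K(A_a)\ge\sum_{k=1}^{r-1}\kappa_kV(P_k).
\end{equation}
This is a matrix form of the level set argument behind the classical Cheeger
and P\'olya-Szeg\H{o} inequalities, with $V(P)$ in the role of the perimeter.

\head{3. Sum uncertainty relations for $N$ observables in terms of the
commutators and of the spectrum}
The theorems of this section use only (\ref{blockA}) and Lemma 1. They
therefore also hold for every metric-adjusted skew information, for which (S)
is automatic.

For a Hermitian operator $X$, let $\Omega(X)$ be the real antisymmetric
$N\times N$ matrix with entries
\[
\Omega(X)_{ab}=-\ii\Tr\big(X[A_a,A_b]\big).
\]
Knowing $\Omega(Q_1),\dots,\Omega(Q_r)$ is the same as knowing
$\Tr(\chi(\rho)[A_a,A_b])$ for all functions $\chi$. By a \emph{flow} we mean
a family $(F_{mn})_{m,n=1}^r$ of real antisymmetric $N\times N$ matrices such
that
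\begin{equation}\label{flow}
F_{nm}=-F_{mn},\qquad\sum_{n}F_{mn}=\Omega(Q_m),\qquad
\rank F_{mn}\le2d_md_n .
\end{equation}
An antisymmetric matrix has even rank, so the last condition is automatic
when $N\le3$. The bound below is a matrix-valued minimal flow cost, of the
type introduced by Beckmann in transport theory \cite{Bec}.

\stmt{Theorem 1} For any state $\rho$ and any observables $A_1,\dots,A_N$, we
have
\begin{equation}\label{T}
\sum_{a=1}^N\K(A_a)\ge T:=\min_{\text{flows }F}\
\frac12\sum_{m<n}c_{mn}\|F_{mn}\|_1 .
\end{equation}
Moreover, there are observables $A_1',\dots,A_N'$ on $\mathcal H$ with the
same matrices $\Omega(Q_m)$ and with $\sum_a\K(A_a')=T$. Hence no valid lower
bound that depends only on $\rho$ and the numbers
$\Tr(\chi(\rho)[A_a,A_b])$ can exceed $T$.

\pf Let $G^{mn}$ be the matrix with entries $\Tr(Q_mA_aQ_nA_b)$. It is the
Gram matrix of the operators $Q_nA_aQ_m$, which lie in a space of dimension
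$d_md_n$. Thus $G^{mn}\ge0$ and $\rank G^{mn}\le d_md_n$. By cyclicity of the
trace, $G^{nm}=(G^{mn})^{\mathsf T}=\overline{G^{mn}}$. It follows that
\[
F_{mn}=-\ii\big(G^{mn}-\overline{G^{mn}}\big)
\]
satisfies (\ref{flow}), and that $\|F_{mn}\|_1\le2\Tr G^{mn}$. By
(\ref{blockA}),
\[
\sum_a\K(A_a)=\sum_{m<n}c_{mn}\Tr G^{mn}\ge
\frac12\sum_{m<n}c_{mn}\|F_{mn}\|_1 .
\]
The flows form a nonempty closed set and all $c_{mn}$ are positive. So the
minimum exists, and (\ref{T}) holds.

Now let $F$ be a minimizing flow. Fix $m<n$ and put $G=(\ii F_{mn})_+$. The
complex conjugate of the Hermitian matrix $\ii F_{mn}$ is $-\ii F_{mn}$, so
$\overline G=(\ii F_{mn})_-$. Consequently
\[
F_{mn}=-\ii(G-\overline G),\qquad\Tr G=\tfrac12\|F_{mn}\|_1,\qquad
\rank G=\tfrac12\rank F_{mn}\le d_md_n .
\]
By the rank bound, there are operators $X_a^{mn}=Q_nX_a^{mn}Q_m$,
$a=1,\dots,N$, with Gram matrix $G$. The observables
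$A_a'=\sum_{m<n}\big(X_a^{mn}+(X_a^{mn})^\dag\big)$ give back the flow $F$
under the construction in the first paragraph. They therefore have the
required matrices $\Omega(Q_m)$, and $\sum_a\K(A_a')=T$.\epf

The minimization can be replaced by an explicit formula.

\stmt{Theorem 2} For any state $\rho$ and any observables $A_1,\dots,A_N$, we
have
\begin{equation}\label{L}
\sum_{a=1}^N\K(A_a)\ge T\ge L(A_1,\dots,A_N):=
\frac12\sum_{k=1}^{r-1}\kappa_k\|\Omega(P_k)\|_1 .
\end{equation}
If (S) holds and $N\le2d_kd_{k+1}+1$ for all $k$, then $T=L$. In particular,
under (S) the bound $L$ is optimal for two or three observables.

\pf Summing (\ref{flow}) over $m\le k$ gives
$\Omega(P_k)=\sum_{m\le k<n}F_{mn}$ for every flow. By the triangle
inequality and (\ref{chain}),
\[
\sum_k\kappa_k\|\Omega(P_k)\|_1\le
\sum_{m<n}\Big(\sum_{k=m}^{n-1}\kappa_k\Big)\|F_{mn}\|_1
\le\sum_{m<n}c_{mn}\|F_{mn}\|_1 .
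\]
Thus $L\le T$. For the converse, set $F_{k,k+1}=-F_{k+1,k}=\Omega(P_k)$ and
let all other $F_{mn}$ vanish. Since $\Omega(P_r)=\Omega(\one)=0$, this is a
flow under the stated condition on $N$. Under (S) its cost is $L$.\epf

For $N=2$ we have $L(A,B)=\sum_k\kappa_k|\Tr(P_k[A,B])|$. Applying Theorem 2
to $tA$ and $B/t$ and optimizing over $t>0$ gives a product form.

\stmt{Corollary 1} For any two observables $A$ and $B$, we have
\begin{equation}\label{prod}
\K(A)\,\K(B)\ge\frac14\Big(\sum_{k=1}^{r-1}\kappa_k
\big|\Tr(P_k[A,B])\big|\Big)^2 .
\end{equation}

For the WY skew information,
$\kappa_k=(\sqrt{\lambda_k}-\sqrt{\lambda_{k+1}})^2$, and (\ref{prod})
reduces to (\ref{rob}) for pure states. By Theorems 1 and 2 and the
arithmetic-geometric mean inequality, it is attained for every state and all
values of the traces on its right hand side. It is thus an optimal substitute
for the inequality disproved in \cite{YFK}.

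Theorem 2 also strengthens the relations that use sums of a fixed number $l$
of observables, $2\le l<N$. Let $I$ run over the $l$-element subsets of
$\{1,\dots,N\}$, and put $B_I=\sum_{a\in I}A_a$, $B=\sum_IB_I$ and
$W=\sum_I\K(B_I)^{1/2}$. For those $I$ with $\K(B_I)>0$, let
$w_I=\K(B_I)^{1/2}/W$ and $Y_I=(B_I-w_IB)/\sqrt{w_I}$.

\stmt{Corollary 2} For any observables $A_1,\dots,A_N$ and $2\le l<N$, we
have
\begin{equation}\label{rem}
\sum_{a=1}^N\K(A_a)\ge\binom{N-2}{l-1}^{-1}\left[\sum_I\K(B_I)
-\binom{N-2}{l-2}\binom{N-1}{l-1}^{-2}\Big(W^2-L\big((Y_I)_I\big)\Big)\right].
\end{equation}

\pf The map $\K$ is a nonnegative quadratic form on the observables, and
$B=\binom{N-1}{l-1}\sum_aA_a$. Expanding the form gives
\begin{align*}
\sum_I\K(B_I)&=\binom{N-2}{l-1}\sum_a\K(A_a)
+\binom{N-2}{l-2}\binom{N-1}{l-1}^{-2}\K(B),\\
\sum_I\K(Y_I)&=W^2-\K(B).
\end{align*}
The omitted $B_I$ lie in the kernel of the form, so they do not affect the
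second identity. Eliminate $\K(B)$ and apply Theorem 2 to the $Y_I$.\epf

Without the nonnegative term $L$, (\ref{rem}) is Theorem 8 of \cite{XWF}, and
for $l=2$ it is Theorem 3 there. Those theorems extend results of \cite{Cai}
and \cite{CFL}, respectively.

\stmt{Example 1} Consider the qubit state
$\rho=\frac12(\one+t\,\mathbf n\cdot\bm\sigma)$, with $|\mathbf n|=1$ and
$0<t\le1$, and observables $A_a=\mathbf x_a\cdot\bm\sigma$. Then
$\K(A_a)=c_{12}\big(|\mathbf x_a|^2-(\mathbf n\cdot\mathbf x_a)^2\big)$. The
matrix $\Omega(P_1)_{ab}=2\,\mathbf n\cdot(\mathbf x_a\times\mathbf x_b)$ has
rank at most two, so
\begin{equation}\label{qubit}
L=2c_{12}\Big(\sum_{a<b}\big(\mathbf n\cdot(\mathbf x_a\times\mathbf x_b)
\big)^2\Big)^{1/2}.
\end{equation}
For the three Pauli operators, which are the test case in \cite{XWF}, we get
\[
\K(\sigma_1)+\K(\sigma_2)+\K(\sigma_3)=2c_{12}=L .
\]
Thus (\ref{L}) is an equality for every qubit state and all parameters. In
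comparison, at $\mathbf n=(0,0,1)$, Theorems 3, 5 and 6 of \cite{XWF} give
$(\frac52-\sqrt2)c_{12}$, $(\frac43+\frac{4\sqrt2}9)c_{12}$ and
$(\frac32+\frac{\sqrt2}3)c_{12}$, respectively. All three are smaller than
$2c_{12}$.

The additional term in Corollary 2 is strictly positive in this state. Let
$\mathbf y_I\in\mathbb R^2$ consist of the first two Pauli coordinates of
$Y_I$. Then $\sum_I\mathbf y_I\mathbf y_I^{\mathsf T}$ has the eigenvalues
$2+\sqrt2$ and $3\sqrt2-4$. By (\ref{qubit}) and the Cauchy-Binet formula,
(\ref{rem}) exceeds the bound in Theorem 3 of \cite{XWF} by
$\frac12\sqrt{2\sqrt2-2}\;c_{12}$.

\medskip
We next remove the dependence on the eigenvectors of $\rho$. By
(\ref{coarea}), we need a lower bound for $V(P)$ in terms of the rank of $P$.
It comes from the fact that two projections cannot commute when the trace of
their product is not an integer. Put
\[
\varphi(t)=\theta(1-\theta),\qquad\theta=t-\lfloor t\rfloor .
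\]
The second inequality in the next lemma is a form of Yamada's bound
\cite{Yam} on the variance of an integer-valued random variable.

\stmt{Lemma 2} Let $D$ be a Hermitian matrix and $\Pi$ a spectral projection
of $D$. Suppose that every eigenvalue of $D$ on $\ran\Pi$ is at distance at
least $g>0$ from every eigenvalue on $\ker\Pi$. Then, for every orthogonal
projection $R$,
\begin{equation}\label{frac}
\|(\one-R)DR\|^2\ge g^2\|(\one-R)\Pi R\|^2\ge g^2\varphi\big(\Tr(R\Pi)\big).
\end{equation}
If the second inequality is an equality, then $(\one-R)\Pi R$ has rank at
most one.

\pf For Hermitian $X$ we have $\|[X,R]\|^2=2\|(\one-R)XR\|^2$. In an
eigenbasis of $D$ with eigenvalues $\mu_a$,
\[
\|[D,R]\|^2=\sum_{a,b}(\mu_a-\mu_b)^2|R_{ab}|^2\ge g^2\|[\Pi,R]\|^2 .
\]
This is the first inequality.

Let $t_a\in[0,1]$ be the eigenvalues of $R\Pi R$, so that
$\sum_at_a=\Tr(R\Pi)$. Since $R\Pi(\one-R)\Pi R=R\Pi R-(R\Pi R)^2$, the
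squared singular values of $(\one-R)\Pi R$ are $t_a(1-t_a)$. If two of the
$t_a$ lie in $(0,1)$, move them apart, keeping their sum fixed, until one of
them reaches $0$ or $1$. This strictly decreases $\sum_at_a(1-t_a)$. After
finitely many such steps at most one $t_a$ lies in $(0,1)$, and the sum then
equals $\varphi(\sum_at_a)$. This proves the second inequality. Equality is
possible only if no step was made, that is, if at most one singular value is
nonzero.\epf

We apply the lemma to an operator of the form $\sum_aA_a\otimes S_a$. Such
operators are familiar as Dirac operators of fuzzy spaces \cite{GP} and as
localizers for almost commuting matrices \cite{Lor}.

\stmt{Theorem 3} Let $A_1,\dots,A_N$ be observables, and let $S_1,\dots,S_N$
be Hermitian matrices on an auxiliary space with $\Tr(S_aS_b)=\delta_{ab}$.
Let $\Pi$ and $g$ be as in Lemma 2 for $D=\sum_aA_a\otimes S_a$. Denote by
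$\tau_1\ge\dots\ge\tau_d$ the eigenvalues of the partial trace $\Tr_2\Pi$
over the auxiliary space, and put
\[
\eta_\nu=\min\{\varphi(t):\ \tau_{d-\nu+1}+\dots+\tau_d\le t\le
\tau_1+\dots+\tau_\nu\}.
\]
Then $V(P)\ge g^2\eta_\nu$ for every orthogonal projection $P$ of rank $\nu$,
and every state satisfies
\begin{equation}\label{spec}
\sum_{a=1}^N\K(A_a)\ge g^2\sum_{k=1}^{r-1}\kappa_k\,\eta_{\nu_k}.
\end{equation}

\pf Take $R=P\otimes\one$. The $S_a$ are orthonormal, so
$\|(\one-R)DR\|^2=V(P)$. By Ky Fan's principle, $\Tr(R\Pi)=\Tr(P\Tr_2\Pi)$
lies in the interval that defines $\eta_\nu$. Lemma 2 gives
$V(P)\ge g^2\eta_\nu$, and (\ref{coarea}) gives (\ref{spec}).\epf

The right hand side of (\ref{spec}) depends on $\rho$ only through its
spectrum. We now show that it is sharp for spins. Let $J_1,J_2,J_3$ be the
spin-$j$ operators, where $j\ge\frac12$, $d=2j+1$ and $[J_1,J_2]=\ii J_3$
cyclically. Put $J_\pm=J_1\pm\ii J_2$. For a unit vector $\mathbf n$, the
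\emph{cap} of rank $\nu$ about $\mathbf n$ is the projection onto the
eigenvectors of $\mathbf n\cdot\mathbf J$ with the $\nu$ largest eigenvalues.
The next result is an isoperimetric inequality for these caps.

\stmt{Theorem 4} Every orthogonal projection $P$ of rank $\nu$, $0<\nu<d$,
satisfies
\begin{equation}\label{iso}
\sum_{a=1}^3\|(\one-P)J_aP\|^2\ge\frac{\nu(d-\nu)}2 .
\end{equation}
Equality holds if and only if $P$ is a cap.

\pf By the addition of angular momenta, $\sum_aJ_a\otimes\sigma_a$ has
exactly two eigenvalues, $j$ and $-(j+1)$. The eigenprojection for $j$ is
therefore
\[
\Pi=\frac1d\Big(\sum_aJ_a\otimes\sigma_a+(j+1)\one\Big),
\qquad\text{and so}\qquad\Tr_2\Pi=\frac{d+1}d\,\one .
\]
Apply Theorem 3 with $S_a=\sigma_a/\sqrt2$. Then $g=d/\sqrt2$ and
$\eta_\nu=\varphi(\nu+\nu/d)=\nu(d-\nu)/d^2$, which gives (\ref{iso}).

For the equality case, put $M_a=(\one-P)J_aP$ and $M_\pm=M_1\pm\ii M_2$. The
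left side of (\ref{iso}) equals
$\|M_3\|^2+\frac12\|M_+\|^2+\frac12\|M_-\|^2$ and is invariant under
rotations of $P$. For the cap about the third axis, $M_3=M_+=0$ and
$\|M_-\|^2=(j+m)(j-m+1)$ with $m=j-\nu+1$. This equals $\nu(d-\nu)$, so caps
give equality.

Conversely, suppose that equality holds, and let $R=P\otimes\one$. By Lemma 2,
the nonzero operator
\[
d\,(\one-R)\Pi R=\sum_aM_a\otimes\sigma_a=
\begin{pmatrix}M_3&M_-\\M_+&-M_3\end{pmatrix}
\]
has rank one. Write it as $|u\rangle\langle v|$, where
$u=u_1\otimes e_1+u_2\otimes e_2$ and $v=v_1\otimes e_1+v_2\otimes e_2$. Its
partial trace vanishes, so
$|u_1\rangle\langle v_1|+|u_2\rangle\langle v_2|=0$. If $v_1$ and $v_2$ were
linearly independent, this would force $u=0$. Hence $v=v_0\otimes\xi$ is a
product vector.

The projection $\Pi$ commutes with simultaneous rotations of the two tensor
factors, and $SU(2)$ acts transitively on the unit vectors of $\mathbb C^2$.
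After rotating $P$ we may therefore assume that $\xi=e_2$. The first block
column then vanishes, that is, $M_3=M_+=0$. So $\ran P$ is invariant under
$J_3$ and $J_+$. By the first invariance it is spanned by eigenvectors of
$J_3$. By the second, these are the ones with the $\nu$ largest
eigenvalues.\epf

For $\nu=1$, (\ref{iso}) is the familiar relation $\sum_a(\Delta J_a)^2\ge j$.
Let $p_1\ge\dots\ge p_d$ be the eigenvalues of $\rho$ with multiplicity. Let
$\rho^\downarrow$ be the state with eigenvalue $p_\nu$ on the eigenvector of
$J_3$ belonging to $j-\nu+1$.

\stmt{Theorem 5} For every spin $j$ and every state $\rho$, we have
\begin{equation}\label{spin}
\K(J_1)+\K(J_2)+\K(J_3)\ge\frac12\sum_{k=1}^{r-1}\kappa_k\,\nu_k(d-\nu_k).
\end{equation}
If (S) holds, the right hand side is the minimum of the left hand side over
all states with the spectrum of $\rho$, and it is attained exactly at the
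rotations of $\rho^\downarrow$. If (S) fails, that minimum is at most twice
the right hand side.

\pf The inequality follows from (\ref{coarea}) and Theorem 4. The operators
$J_a$ are tridiagonal in the eigenbasis of $J_3$. So for the state
$\rho^\downarrow$ we have $Q_nJ_aQ_m=0$ when $|m-n|>1$, and every $P_k$ is a
cap. By (\ref{blockA}) and Theorem 4, the left side of (\ref{spin}) at
$\rho^\downarrow$, and hence at each of its rotations, equals
\[
\frac12\sum_kc_{k,k+1}\,\nu_k(d-\nu_k).
\]
Under (S) this is the right side of (\ref{spin}). In general it is at most
twice the right side, by Lemma 1(ii).

Suppose that equality holds in (\ref{spin}), with $r\ge2$. All $\kappa_k$ are
positive, so Theorem 4 shows that each $P_k$, $k<r$, is a cap about some
$\mathbf n_k$. Denote by $|\mathbf n\rangle$ the top eigenvector of
$\mathbf n\cdot\mathbf J$. Then
$|\mathbf n_k\rangle\in\ran P_k\subseteq\ran P_{r-1}$, while
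$|{-\mathbf n_{r-1}}\rangle\in\ker P_{r-1}$. By the overlap formula for spin
coherent states,
\[
0=|\langle-\mathbf n_{r-1}|\mathbf n_k\rangle|
=\Big(\frac{1-\mathbf n_k\cdot\mathbf n_{r-1}}2\Big)^j .
\]
Hence all the $\mathbf n_k$ coincide, and $\rho$ is a rotation of
$\rho^\downarrow$.\epf

By Lemma 1(e), we obtain the following special cases.

\stmt{Corollary 3} For every spin $j$ and every state $\rho$, we have
\begin{align}
\sum_{a=1}^3\mathrm I_\rho(J_a)&\ge\frac12\sum_{\nu=1}^{d-1}\nu(d-\nu)
\big(\sqrt{p_\nu}-\sqrt{p_{\nu+1}}\big)^2,\label{wy}\\
\sum_{a=1}^3\mathrm F_\rho(J_a)&\ge2\sum_{\nu=1}^{d-1}\nu(d-\nu)
\frac{(p_\nu-p_{\nu+1})^2}{p_\nu+p_{\nu+1}},\label{qfi}
\end{align}
where $0/0=0$. In each relation, equality holds if and only if $\rho$ is a
rotation of $\rho^\downarrow$.

\stmt{Example 2} We compare (\ref{wy}) with the spectral gap estimate that
underlies the method of \cite{GMR,Sah}. The map
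$X\mapsto\sum_a[J_a,[J_a,X]]$ has the eigenvalues $\ell(\ell+1)$,
$\ell=0,\dots,2j$, and its kernel consists of the multiples of $\one$.
Applying this to $X=\sqrt\rho$ gives
\begin{equation}\label{gap}
\sum_{a=1}^3\mathrm I_\rho(J_a)\ge1-\frac{(\Tr\sqrt\rho)^2}d .
\end{equation}
Since (\ref{wy}) is attained for every spectrum, it is at least as strong as
(\ref{gap}) and as any other bound that depends only on the spectrum. If
$\rho$ is maximally mixed on a subspace of dimension $\nu<d$, then
(\ref{gap}) gives $(d-\nu)/d$ and (\ref{wy}) gives $(d-\nu)/2$. The ratio is
$j+\frac12$, which is unbounded.

\stmt{Example 3} Without (S), the state $\rho^\downarrow$ need not be a
minimizer. Take $j=1$, $\alpha=\beta=\frac25$ and the spectrum
$(1-\varepsilon,\varepsilon,0)$. Then
$c_{12}=\frac12+\frac12\varepsilon^{1/5}+O(\varepsilon^{2/5})$ and
$c_{13}=\frac12(1-\varepsilon)$. The left side of (\ref{spin}) equals
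$c_{12}+c_{23}$ at $\rho^\downarrow$. At
$\mathrm{diag}(1-\varepsilon,0,\varepsilon)$ it equals $c_{13}+c_{23}$, which
is smaller for small $\varepsilon>0$.

\head{4. Sum uncertainty relations for $N$ quantum channels in terms of the
commutators of their Kraus operators}
Let $\Phi_1,\dots,\Phi_N$ be quantum channels on $\mathcal H$, and list the
Kraus operators of all of them together as $E_1,\dots,E_M$. For an orthogonal
projection $P$, let $C(P)$ be the Hermitian $M\times M$ matrix with entries
\[
C(P)_{ab}=\Tr\big(P[E_a^\dag,E_b]\big).
\]
It includes the commutators between Kraus operators of different channels.

\stmt{Theorem 6} For any state $\rho$ and any channels $\Phi_1,\dots,\Phi_N$,
we have
\begin{equation}\label{chan}
\sum_{t=1}^N\K(\Phi_t)\ge\frac12\sum_{k=1}^{r-1}\delta_k^2
\Big(\lambda_k^s\Tr C(P_k)_++\lambda_r^s\Tr C(P_k)_-\Big).
\end{equation}
The right hand side does not depend on the Kraus representations. Equality
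holds if each $E_a$ has one of the forms
\[
E_a=\sum_mQ_mE_aQ_m,\qquad E_a=\sum_mQ_{m+1}E_aQ_m,\qquad
E_a=\sum_mQ_mE_aQ_{m+1},
\]
where the third form is allowed only when $s=0$ or $r=2$.

\pf Let $X_k$ and $Y_k$ be the Gram matrices of the operators
$(\one-P_k)E_aP_k$ and $P_kE_a(\one-P_k)$, respectively. Insert
$P_k+(\one-P_k)$ between the two factors in each term of $[E_a^\dag,E_b]$.
The terms $\Tr(P_kE_a^\dag P_kE_b)$ and $\Tr(P_kE_bP_kE_a^\dag)$ cancel, and
we get $C(P_k)=X_k-Y_k$. Since $X_k,Y_k\ge0$, taking the trace against the
positive and the negative spectral projection of $C(P_k)$ gives
\begin{equation}\label{pm}
\Tr X_k\ge\Tr C(P_k)_+,\qquad\Tr Y_k\ge\Tr C(P_k)_- .
\end{equation}

Let $m<n$. In (\ref{blockE}), the coefficient of $\|Q_nE_aQ_m\|^2$ is at
least $\frac12\sum_{k=m}^{n-1}\delta_k^2\lambda_k^s$, and that of
$\|Q_mE_aQ_n\|^2$ is at least
$\frac12\sum_{k=m}^{n-1}\delta_k^2\lambda_r^s$. Summing over $m<n$ and $a$
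gives
\begin{equation}\label{XY}
\sum_t\K(\Phi_t)\ge\frac12\sum_k\delta_k^2
\big(\lambda_k^s\Tr X_k+\lambda_r^s\Tr Y_k\big).
\end{equation}
Together with (\ref{pm}), this proves (\ref{chan}).

After padding with zero operators, two Kraus representations of a channel
differ by a unitary matrix. A change of the representations therefore
conjugates $C(P_k)$ by a block diagonal unitary, which leaves
$\Tr C(P_k)_\pm$ unchanged.

Finally, suppose that the $E_a$ have the stated forms. The estimates of the
coefficients are then exact on every nonzero block, so (\ref{XY}) is an
equality. The matrices $X_k$ and $Y_k$ are supported on disjoint sets of
indices, so (\ref{pm}) consists of equalities too.\epf

When $\alpha+\beta=1$, (\ref{chan}) reads
$\sum_t\K(\Phi_t)\ge\frac12\sum_k\delta_k^2\|C(P_k)\|_1$. Unlike Theorems
10--14 of \cite{XWF}, it needs no maximization over permutations of the Kraus
operators. Unlike the commutator relations of \cite{ZHJ}, it bounds the skew
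information itself, with no anticommutator factor on the left.

\stmt{Example 4} Consider the qubit channels
$\Phi_a(\rho)=(1-q)\rho+q\sigma_a\rho\sigma_a$, $a=1,2,3$, with $0\le q\le1$,
and the state of Example 1. Apart from zero rows and columns, $C(P_1)$ has the
entries $2\ii q\sum_e\epsilon_{abe}n_e$, so $\Tr C(P_1)_\pm=2q$. Both sides
of (\ref{chan}) equal $2qc_{12}$, for every state and all parameters. For each
of the three channels alone, $C(P_1)=0$. In this example the whole
uncertainty is thus accounted for by commutators between different channels.

\head{5. Conclusions}
For all parameters and any number of observables, we have found the optimal
lower bound for the sum of $(\alpha,\beta,\gamma)$ WWYD skew informations in
terms of the traces of the commutators against functions of the state. Its
closed form gives a Robertson-type product relation, strengthens Theorems 3
and 8 of \cite{XWF}, and is exact in the Pauli example of that paper. An
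analogous sharp relation holds for $N$ quantum channels. We have also proved
a spectral relation for $N$ observables. For spins it yields a sharp
isoperimetric inequality, and from it the exact minimum of the total skew
information at fixed spectrum. This minimum is obtained under condition (S),
which always holds for the WY skew information and the quantum Fisher
information.

Two limitations remain. First, the optimality in Theorem 1 is relative to the
commutator data, so for particular observables a bound that uses further skew
informations can be larger. Second, when (S) fails we have determined the
spin minimum only within a factor of two, and Example 3 shows that the
minimizing states can then be different.

\end{document}
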